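\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Simply homogeneous strictly pseudoconvex hypersurfaces]{Simply homogeneous strictly pseudoconvex hypersurfaces in $\mathbb C^3$ are tubes: a short proof}
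\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Loboda finished the list of locally homogeneous strictly pseudoconvex hypersurfaces in $\CC^3$ by showing that those with trivial isotropy are tubes over affinely homogeneous surfaces. We give a short proof of their theorem, without tables of Lie algebras, normal forms or curvature. We also recover the list of these tubes without computer algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homogeneous hypersurfaces}
Let $M\subset\CC^3$ be a real hypersurface and $p\in M$. We write $\hol(M,p)$ for the real Lie algebra of germs at $p$ of holomorphic vector fields whose real parts are tangent to $M$, and $\aut(M,p)$ for the \emph{isotropy algebra} of those vanishing at $p$. The hypersurface is \emph{locally homogeneous} if the evaluation map $\hol(M,p)\to T_pM$ is onto for every $p$. It is then real-analytic; see Zaitsev \cite{Za} for equivalent definitions. If in addition $\aut(M,p)=0$, then $M$ is called \emph{simply homogeneous}.

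The homogeneous hypersurfaces of $\CC^2$ have been known since E.~Cartan \cite{Ca}. In $\CC^3$, the Levi-degenerate ones were found by Fels and Kaup \cite{FK}. The strictly pseudoconvex ones with nonzero isotropy were found by Loboda \cite{Lo1,Lo2} and by Doubrov, Medvedev and The \cite{DMedT}. Kossovskiy and Loboda \cite{KL} then settled the simply homogeneous strictly pseudoconvex case, which is our subject.

We know of two proofs of their result. The original one goes through Mubarakzyanov's tables of $5$-dimensional real Lie algebras. For each algebra without a $3$-dimensional abelian ideal, it brings the realizations by vector fields to normal form and examines their orbits. (See \cite{Lo3} for this method in the Levi-indefinite case.) The second proof, by Doubrov, Merker and The \cite{DMT}, is independent of the tables and covers both signatures of the Levi form. It classifies the $5$-dimensional complex Lie algebras without a $3$-dimensional abelian ideal and searches each of them for CR-structures. Structures with too many symmetries are recognized with the help of a quartic curvature tensor and of embeddings into larger algebras. When an abelian ideal does exist, a further theorem is needed to show that it is real and yields a tube.

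\subsection{Main results}
A surface $B\subset\RR^3$ is \emph{affinely homogeneous} if the affine vector fields tangent to it span its tangent planes. It is \emph{strictly convex} if its second fundamental form is definite. The \emph{tube} over $B$ is $B+i\RR^3\subset\CC^3$. Its Levi form is the Hermitian extension of the second fundamental form of $B$, so it is strictly pseudoconvex exactly when $B$ is strictly convex.

Our purpose is to give a simpler proof of the main theorem of \cite{KL}.

\begin{theorem}[Kossovskiy--Loboda]\label{main}
Near each of its points, a simply homogeneous strictly pseudoconvex hypersurface $M\subset\CC^3$ is biholomorphic to the tube over an affinely homogeneous strictly convex surface in $\RR^3$.
\end{theorem}

The idea is to look at the orbit of a $3$-dimensional ideal of $\hol(M,p)$. If the orbit has a complex tangent line, we rotate this line and obtain nonzero isotropy. If the orbit is totally real, then $\CC^3$ is locally a complex Lie group, on which the ideal acts by translations from one side. In the abelian case this says that $M$ is a tube. Otherwise, solving two real linear equations gives a translation from the other side which is one symmetry too many. Elementary Lie theory reduces the theorem to situations in which these arguments work, apart from one algebra that is excluded by a single identity. We never have to find out which hypersurfaces are being discarded. The proof occupies Sections 2 and 3. It uses the definiteness of the Levi form, and so does not replace \cite{DMT} in the indefinite case.

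As a supplement, we deduce the explicit list from the known classification of affinely homogeneous surfaces \cite{DKR,EE}.

\begin{theorem}\label{list}
Up to local biholomorphism, the simply homogeneous strictly pseudoconvex hypersurfaces in $\CC^3$ are exactly the tubes over the following surfaces.

\smallskip
\noindent{\bf 1)} $x_3=x_1^\alpha x_2^\beta$, \quad $\alpha\beta(1-\alpha-\beta)>0$, \ $-1\le\alpha\le\beta<1$;

\smallskip
\noindent{\bf 2)} $x_3=(x_1^2+x_2^2)^\beta e^{\alpha\arctan(x_2/x_1)}$, \quad $\alpha\ge0$, \ $\beta>\frac12$, \ $(\alpha,\beta)\ne(0,1)$;

\smallskip
\noindent{\bf 3)} $x_1x_3=x_2^2+x_1^2\ln x_1$;

\smallskip
\noindent{\bf 4)} $x_1x_3=x_2^2\pm x_1^\alpha$, \quad $\pm(\alpha-1)(\alpha-2)>0$, \ $\alpha\neq0$;

\smallskip
\noindent{\bf 5)} $(x_3-x_1x_2+\frac13x_1^3)^2=\alpha(x_2-\frac12x_1^2)^3$, \quad $\alpha<-\frac89$;

\smallskip
\noindent{\bf 6)} $x_3=x_1(\alpha\ln x_1-\ln x_2)$, \quad $\alpha>1$.

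\smallskip
\noindent Here $x_1,x_2>0$ in {\bf 1)} and {\bf 6)}, $x_1>0$ in {\bf 2)}--{\bf 4)}, and $x_2<\frac12x_1^2$ in {\bf 5)}. No two of these tubes are locally biholomorphic.
\end{theorem}

These are items 12)--17) of \cite[Theorem 2]{KL}, with small corrections that agree with \cite[Table 1]{DMT}. The other items of that theorem have nonzero isotropy and are quoted there from \cite{Lo1,Lo2,DMedT}. That the six families have trivial isotropy was checked by computer in \cite{KL}, and by curvature, PDE and power series calculations in \cite{DMT}. Here it follows from the ranks of some $3\times3$ matrices.

Several ingredients are borrowed. Observation \ref{real} and Proposition \ref{tube} are Propositions 2.2, 2.3 and 3.1 of \cite{KL}, which we reprove; the reduction to an abelian ideal already occurs in \cite[\S15]{FK}. The pair $(\fg,\fe)$ below is the CR-algebra of \cite{MN,FK}. Additional symmetries, a rotation among them, are exhibited in coordinates for individual algebras in \cite{KL}. The use of structure theory in place of tables follows \cite{DMT}, and the parity argument in Proposition \ref{rank} is modelled on the treatment of tubes in \cite{FK}. The simplification comes from Lemma \ref{rotation} and from the use of the centralizer in Proposition \ref{central}.

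\section{Principal approach}

In this section and the next, $M$ is as in Theorem \ref{main} and $\fg=\hol(M,p)$. Thus $X\mapsto X_p$ is an isomorphism of $\fg$ onto the real hyperplane $T_pM\subset\CC^3$. We write $\fh'=[\fh,\fh]$ for the derived algebra of a Lie algebra $\fh$. A bar denotes conjugation in the complexification $\fg^\CC$.

The algebra $\fg^\CC$ acts transitively near $p$ by holomorphic vector fields, so
\[
\fe=\{Z\in\fg^\CC:\ Z_p=0\}
\]
is a $2$-dimensional complex subalgebra. Since $\fe\cap\fg=0$, we have $\fe\cap\bar\fe=0$. Take a real $1$-form $\theta$ on $M$ whose kernel is the complex tangent bundle, and let $\ell$ be the complex linear form on $\fg^\CC$ with $\ell(X)=\theta(X_p)$ for $X\in\fg$. The elements of $\fe$ are the $X+iY$ with $X,Y\in\fg$ and $Y_p=iX_p$. Hence $\ker\ell=\fe\oplus\bar\fe$.

Each $X\in\fg$ preserves $\theta$ up to a factor. For $X,Y\in\fg\cap\ker\ell$ this gives $X(\theta(Y))=\ell([X,Y])$ at $p$, and therefore $d\theta(X_p,Y_p)=\ell([X,Y])$. So the Levi form of $M$ is represented by the Hermitian form
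\[
L(Z,W)=i\,\ell([Z,\bar W]),\qquad Z,W\in\fe,
\]
and strict pseudoconvexity means that $L$ \emph{is definite}.

Call a subalgebra $\fh\subset\fg$ \emph{totally real} if $\fh^\CC\cap\fe=0$, that is, if a basis of $\fh$ is linearly independent over $\CC$ at $p$. This forces $\dim\fh\le3$.

\begin{observation}\label{real}
If $0\neq Z\in\fe$, then $Z,\bar Z,[Z,\bar Z]$ are linearly independent, because $L(Z,Z)\ne0$. Hence all abelian subalgebras and all $2$-dimensional subalgebras of $\fg$ are totally real.
\end{observation}

The absence of symmetries outside $\fg$ will be used as follows.

\begin{proposition}\label{extra}
{\rm(a)} Let $U$ be a finite-dimensional real space of germs at $p$ of holomorphic vector fields, whose values at $p$ lie in $T_pM$. If $[\fg,U]\subset\fg+U$, then $U\subset\fg$.

{\rm(b)} A derivation $\delta$ of $\fg$ whose complexification preserves $\fe$ is zero.
\end{proposition}

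\begin{proof}
(a) Let $Y\in U$, and let $\varphi$ be the time-one map of a small $X\in\fg$. The field $\varphi^*Y=e^{\ad X}Y$ lies in $\fg+U$, so it is tangent to $M$ at $p$. Thus $Y$ is tangent to $M$ at $\varphi(p)$. The points $\varphi(p)$ fill a neighborhood of $p$ in $M$, so $Y\in\fg$.

(b) The germ $(\CC^3,p)$ is the local coset space of the pair $(\fg^\CC,\fe)$. The automorphisms $e^{t\delta}$ of this pair therefore induce a local flow of biholomorphisms, which fixes $p$ and acts on $\fg$ by $e^{t\delta}$. The flow preserves $M$, which is the $\fg$-orbit of $p$. Its generator lies in $\aut(M,p)=0$, so $\delta=0$.
\end{proof}

The fields to which we apply (a) come from the next statement.

\begin{proposition}\label{central}
Let $\fs\subset\fg$ be a totally real $3$-dimensional ideal, and let $\fc$ be the Lie algebra of germs at $p$ of holomorphic vector fields commuting with $\fs$. There is an isomorphism $S\mapsto S^\sharp$ of $\fs^\CC$ onto $\fc$ with $S^\sharp_p=-S_p$. If $X\in\fg$, and $N$ is the element of $\fs^\CC$ with $N_p=X_p$, then
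\begin{equation}\label{action}
[X,S^\sharp]=[X-N,S]^\sharp .
\end{equation}
\end{proposition}

\begin{proof}
A basis of $\fs$ is a holomorphic frame near $p$. Hence $(\CC^3,p)$ is the germ of a complex Lie group whose left-invariant fields form $\fs^\CC$. Then $\fc$ consists of the right-invariant fields, which gives the isomorphism. Both sides of \eqref{action} lie in $\fc$, as $\fs$ is an ideal. They agree at $p$, because $X-N$ and $S+S^\sharp$ vanish at $p$, and hence so does their bracket $[X-N,S]+[X,S^\sharp]$.
\end{proof}

\section{Proof of Theorem 1}

\begin{proposition}\label{tube}
If $\fg$ has a $3$-dimensional abelian ideal $\fa$, then the conclusion of Theorem \ref{main} holds at $p$.
\end{proposition}

\begin{proof}
By Observation \ref{real}, there are coordinates centered at $p$ in which $\fa$ is spanned by the fields $i\,\partial/\partial z_j$. Then $M=B+i\RR^3$ locally, with $B$ strictly convex. For $X\in\fg$, the condition $[\fa,X]\subset\fa$ says that $X=(Az+b)\,\partial/\partial z$ with a constant real matrix $A$. The real affine fields $(Ax+\re b)\,\partial/\partial x$ are tangent to $B$ and span $T_0B$.
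\end{proof}

It remains to find such an ideal. The following lemma is the rotation argument mentioned in the Introduction.

\begin{lemma}\label{rotation}
Let $\fm\supset\fg'$ be a nilpotent ideal of dimension $3$ or $4$ with $\dim\fm'\le1$. Then $\fm$ is totally real. In particular, $\dim\fm=3$.
\end{lemma}

\begin{proof}
Suppose that $0\ne Z\in\fe\cap\fm^\CC$. Then $T=[Z,\bar Z]$ spans $(\fm')^\CC$ and is central in $\fm^\CC$. Choose a nonzero $W\in\fe$ with $L(Z,W)=0$. Since $Z,\bar Z,W,\bar W,T$ is a basis of $\fg^\CC$, we have $W\notin\fm^\CC$. Hence $[W,Z]\in\fe\cap\fm^\CC=\CC Z$.

We claim that $[\bar W,Z]\in\CC Z$ as well. The abelian algebra $(\fg/\fm)^\CC$ acts on $\fm^\CC/\CC T$, so $W$ and $\bar W$ induce commuting operators $w,\bar w$ there. If $\dim\fm=4$, then $\bar w$ is a multiple of $w$. If $\dim\fm=3$, they act on a plane, so either both are scalar or the line of $Z$ is a full eigenspace of $w$. In each case $\bar w$ preserves the line of $Z$, that is, $[\bar W,Z]\in\CC Z+\CC T$. The coefficient of $T$ vanishes because $L(Z,W)=0$.

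Thus $W,\bar W,T$ belong to the subalgebra $\fk$ of elements normalizing both $\CC Z$ and $\CC\bar Z$. No nonzero combination of $Z$ and $\bar Z$ belongs to $\fk$. Therefore
\[
\fg^\CC=\CC\bar Z\oplus\fk\oplus\CC Z
\]
is a grading with degrees $-1,0,1$. The derivation acting on the summands by $-i,0,i$ commutes with conjugation and preserves $\fe$. This contradicts Proposition \ref{extra}(b).
\end{proof}

\noindent{\bf Case 1: solvable algebras.}
Let $\fn$ be the largest nilpotent ideal of $\fg$. By Lie's theorem, it contains $\fg'$ and consists of all $X$ with $\ad X$ nilpotent.

\smallskip
\noindent{\bf Subcase $\dim\fn\ge4$.}
Choose a $4$-dimensional subspace $\fm$ with $\fg'\subset\fm\subset\fn$. It is a nilpotent ideal, so $\dim\fm'\ge2$ by Lemma \ref{rotation}. Hence $\fm$ is generated by two elements $X,Y$, and its lower central series has dimensions $4,2,1,0$. The centralizer of $\fm'$ in $\fm$ is an ideal of $\fg$. It has dimension $3$, being the kernel of the surjection $\ad[X,Y]\colon\fm\to[\fm,\fm']$. It is abelian, since $\fm'$ is central and of codimension one in it. So Proposition \ref{tube} applies.

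\smallskip
\noindent{\bf Subcase $\dim\fn\le3$.}
We show that $\fn$ itself is abelian of dimension $3$. Suppose not, so that $V=\fn/\fn'$ has dimension at most $2$.

The abelian algebra $\fg/\fn$ has dimension at least $2$, and it acts faithfully on $V$. Indeed, if $X$ acts trivially on $V$, then $\ad X$ maps $\fg$ into $\fn$ and each term of the lower central series of $\fn$ into the next, so $X\in\fn$. Now the centralizer of a nonscalar $2\times2$ matrix is spanned by that matrix and the identity. It follows that $\dim V=2$, that $\fn$ is the $3$-dimensional Heisenberg algebra, and that
\[
\fg=\RR E\oplus\RR K\oplus\fn,
\]
where $E$ acts as $1$ on $V$, and hence as $2$ on the center $\fn'$ of $\fn$.

By Lemma \ref{rotation}, $\fn$ is totally real. Let $\fc$ be its centralizer, as in Proposition \ref{central}. By \eqref{action}, the $\fg$-modules $\fc/\fc'$ and $\fc'$ are isomorphic to $V^\CC$ and $(\fn')^\CC$. Hence
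\[
\fc_1=\{Y\in\fc:\ [E,Y]=Y\}
\]
is a complement to $\fc'$. It is $\fg$-invariant, because $\fg$ acts on $\fc$ through the abelian algebra $\fg/\fn$. So $\fc_1\cong V^\CC$, and by the Cayley--Hamilton theorem $\ad K$ satisfies on $\fc_1$ a monic quadratic equation with \emph{real} coefficients.

As $\dim_\RR\fc_1=4$, some nonzero $Y\in\fc_1$ satisfies the two real linear conditions
\[
Y_p\in T_pM,\qquad [K,Y]_p\in T_pM .
\]
The real span of $Y$ and $[K,Y]$ is $\fg$-invariant, so $Y\in\fg$ by Proposition \ref{extra}(a). Then $Y=[E,Y]$ lies in $\fn$ and commutes with $\fn$. Thus $Y\in\fn'$ and $[E,Y]=2Y$, a contradiction.

\medskip
\noindent{\bf Case 2: nonsolvable algebras.}
We show that this case does not occur. In a Levi decomposition $\fg=\fs\ltimes\fr$ we have $\fs^\CC\cong\mathfrak{sl}_2(\CC)$ and $\dim\fr=2$, since there is no other complex semisimple algebra of dimension at most $5$. The radical $\fr$ is totally real by Observation \ref{real}. So the projection along $\fr^\CC$ maps $\fe$ isomorphically onto a subalgebra $\fb\subset\fs^\CC$. Recall that a $2$-dimensional subalgebra of $\mathfrak{sl}_2(\CC)$ is the stabilizer of a line in $\CC^2$. It is nonabelian, and each of its nonzero ideals contains its derived algebra.

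\smallskip
\noindent{\bf Subcase $[\fs,\fr]=0$.}
Suppose first that $\fe\cap\fs^\CC\neq0$. This ideal of $\fe$ is fixed by the projection, so it is an ideal of $\fb$, and $\fb'\subset\fe$. The subspaces $\fb$ and $\fs$ of $\fs^\CC\cong\RR^6$ have real dimensions $4$ and $3$, so they share an element $R\ne0$. Then
\[
[R,\fe]=[R,\fb]\subset\fb'\subset\fe,
\]
and $\ad R$ contradicts Proposition \ref{extra}(b).

Thus $\fs$ is totally real. Its centralizer $\fc\cong\mathfrak{sl}_2(\CC)$ contains the $2$-dimensional complex span of $\fr$, so $\fr$ is nonabelian. Choose a basis $A,P$ of $\fr$ and complete it to a complex basis $A,P,Q$ of $\fc$, so that
\[
[A,P]=2P,\qquad [A,Q]=-2Q,\qquad [P,Q]=A .
\]
Write $S^\sharp=aP+bA+cQ$ for $S\in\fs$. As $\dim\fs=3$, some $S\ne0$ satisfies the two real linear conditions $\im b=\im c=0$. The Killing form takes the value $8(b^2+ac)$ on $S^\sharp$. This number is real, because it is also the value of the Killing form of $\fs$ on $S$. So $c\im a=0$, and
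\[
Y=S^\sharp-(\re a)P-bA=i(\im a)P+cQ
\]
is a real multiple of $iP$ or of $Q$. In both cases $[\fg,Y]=[\fr,Y]\subset\fr+\RR Y$. Moreover, $Y_p=-(S+(\re a)P+bA)_p$ is a nonzero vector of $T_pM$. By Proposition \ref{extra}(a), $Y\in\fg\cap\fc=\fr$. But $\fr$ contains neither $iP$ nor $Q$.

\smallskip
\noindent{\bf Subcase $[\fs,\fr]\ne0$.}
Now $\fs=\mathfrak{sl}(\fr)$, and $\fr$ is abelian, since $\fr'$ is a proper invariant subspace. The algebra $\fb$ is the stabilizer of a line $\CC\xi\subset\fr^\CC$. This line is not real, for otherwise $\fe\oplus\bar\fe$ would be the subalgebra $\fb\oplus\fr^\CC$ and $L$ would vanish. In the basis $\xi,\bar\xi$, the algebra $\fb$ is spanned by
\[
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad P=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\qquad\text{and}\qquad
\bar A=-A,\quad \bar P=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Let $W=A+a\xi+b\bar\xi$ and $Z$ be the elements of $\fe$ that project to $A$ and $P$. The relation $[W,Z]=2Z$ gives $Z=P-b\xi$. Hence
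\[
[Z,\bar Z]=A-\bar b\xi+b\bar\xi,\qquad [W,\bar W]=(a+\bar b)\xi-(\bar a+b)\bar\xi,
\]
and so
\[
2[Z,\bar Z]+[W,\bar W]=W-\bar W\in\ker\ell .
\]
Thus $2L(Z,Z)+L(W,W)=0$, which is impossible for a definite form.

\smallskip
Theorem \ref{main} is proved. \qed

\section{The classification}

Theorem \ref{list} requires two more propositions. The first is \cite[Proposition 4.1]{KL}, freed from the hypothesis that the abelian ideal is unique.

\begin{proposition}\label{unique}
Two simply homogeneous tubes over affinely homogeneous strictly convex surfaces are locally biholomorphic if and only if the surfaces are locally affinely equivalent.
\end{proposition}

\begin{proof}
Suppose that the algebra $\fg$ of such a tube has two distinct $3$-dimensional abelian ideals $\fa_1,\fa_2$. Take a $4$-dimensional subspace $\fm$ with $\fa_1\subset\fm\subset\fa_1+\fa_2$. Either $\fm=\fa_1+\fa_2$ is an ideal of codimension one, or $\fg=\fa_1+\fa_2$ and $\fg'\subset\fa_1\cap\fa_2$. In both cases $\fm\supset\fg'$. The subspace $\fa_1\cap\fa_2$ is central in $\fm$ and contains $\fm'$. It has codimension $2$ in $\fm$ in the first case and dimension $1$ in the second. So $\fm$ is nilpotent and $\dim\fm'\le1$, contrary to Lemma \ref{rotation}.

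By simple homogeneity, $\fg$ is spanned by the imaginary translations and the affine symmetries of the base. The translations therefore form its only $3$-dimensional abelian ideal, and a biholomorphism between two such tubes must preserve them. It is then of the form $z\mapsto Az+b$ with $A$ real, and $x\mapsto Ax+\re b$ matches the bases. The converse is clear.
\end{proof}

By the \emph{rank} and the \emph{eigenvalues} of an affine vector field we mean those of its linear part. We write $\partial_vF$ for the derivative of a field $F$ in the direction $v\in\RR^3$.

\begin{proposition}\label{rank}
Let $B$ be an affinely homogeneous strictly convex surface whose algebra $\fq$ of affine symmetries has dimension $2$. Suppose that every nonzero element of $\fq$ has rank at least $2$, and that some element has rank $3$. Then the tube $M$ over $B$ is simply homogeneous.
\end{proposition}

\begin{proof}
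Let $p\in B$. The algebra $\fh=\hol(M,p)$ is finite-dimensional, since $M$ is Levi-nondegenerate \cite{CM}. It contains the solvable algebra $\fg=\fq\ltimes\fa$, where $\fa$ consists of the imaginary translations. The element of rank $3$ gives $\fa\subset\fg'$. If $\fh\neq\fg$, then Lie's theorem, applied to $\fh/\fg$, yields $Y\in\fh\setminus\fg$ with $[\fa,Y]\subset\fg$.

The map $z\mapsto\bar z$ preserves $(M,p)$. It induces an involution of $\fh$ which conjugates Taylor coefficients, and which equals $1$ on $\fq$ and $-1$ on $\fa$. We may therefore take $Y$ with real or with purely imaginary coefficients. In the first case $[\fa,Y]\subset\fa$, so $Y$ is real affine and lies in $\fq$, a contradiction.

In the second case $Y=iF$, where $F$ is real and $\partial_vF\in\fq$ for all $v$. The map $v\mapsto\partial_vF$ is nonzero, since $Y\notin\fa$. By the symmetry of second derivatives, its kernel is annihilated by the linear part of every $\partial_vF$. If the kernel is a line, the map is onto $\fq$, and no element has rank $3$. If it is a plane, some nonzero element has rank at most $1$. Both are excluded.
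\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
We use the classification of Doubrov, Komrakov and Rabinovich \cite[Theorem 1 and \S3]{DKR} (see also \cite{EE}) in the following coarse form. Up to local affine equivalence, an affinely homogeneous surface in $\RR^3$ is one of these:
\begin{itemize}
\item[(i)] a cylinder, a graph $x_3=x_1x_2+f(x_1)$, or the graph of a harmonic function $\alpha\arg(x_1+ix_2)+\beta\ln(x_1^2+x_2^2)$;
\item[(ii)] a quadric;
\item[(iii)] $x_3=x_2^2+f(x_1)$, \ $x_3=\ln x_1+\alpha\ln x_2$, \ or \ $x_1x_3=x_2^2\pm x_1\ln x_1$;
\item[(iv)] one of {\bf 1)}--{\bf 6)}, with unrestricted real parameters and with either sign before the last term of {\bf 3)} and {\bf 4)}.
\end{itemize}
Moreover, if it is strictly convex and not a quadric, then its algebra of affine symmetries has dimension $2$.

\smallskip
\emph{The list is complete.} By Theorem \ref{main}, it suffices to examine (i)--(iv). The surfaces (i) are not strictly convex, and a strictly convex quadric has a rotation about each point. For the three types in (iii), let $F$ be, respectively,
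\[
x_2\partial_2+x_2^2\partial_3,\qquad x_1^2\partial_1+2x_1\partial_3,\qquad x_1^2\partial_1+x_1x_2\partial_2+(x_2^2\pm2x_1)\partial_3,
\]
where $\partial_j=\partial/\partial x_j$. All the fields $\partial_vF$ are tangent to the surface, and $\re\bigl(iF(x+iy)\bigr)=-\partial_yF(x)$. So $iF$ is a nonaffine symmetry of the tube, which is therefore not simply homogeneous.

In (iv), the Hessian determinant of $x_3$ as a function of $x_1,x_2$ has the sign of, respectively,
\begin{gather*}
\alpha\beta(1-\alpha-\beta),\qquad(\alpha^2+4\beta^2)(2\beta-1),\qquad\pm1,\\
\pm(\alpha-1)(\alpha-2),\qquad-9\alpha-8,\qquad\alpha-1.
\end{gather*}
This gives the convexity conditions. The values $(\alpha,\beta)=(0,1)$ in {\bf 2)} and $\alpha=0$ in {\bf 4)} give quadrics. In {\bf 2)}, changing the sign of $x_2$ makes $\alpha\ge0$. In {\bf 1)}, we solve $x_1^\alpha x_2^\beta x_3^{-1}=1$ for the variable whose exponent has the largest modulus, and reorder the other two. This gives $-1\le\alpha\le\beta\le1$, and convexity excludes $\beta=1$.

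\smallskip
\emph{The listed tubes are simply homogeneous.} The following fields are tangent to the surfaces and span their tangent planes. The last column gives the eigenvalues of $sX_1+tX_2$.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 &X_1&X_2&\text{eigenvalues}\\ \hline
\textbf{1)}&x_1\partial_1+\alpha x_3\partial_3&x_2\partial_2+\beta x_3\partial_3&s,\ t,\ \alpha s+\beta t\\
\textbf{2)}&x_1\partial_1+x_2\partial_2+2\beta x_3\partial_3&x_1\partial_2-x_2\partial_1+\alpha x_3\partial_3&s\pm it,\ 2\beta s+\alpha t\\
\textbf{3)}&x_1\partial_1+x_2\partial_2+(x_1+x_3)\partial_3&x_1\partial_2+2x_2\partial_3&s,\ s,\ s\\
\textbf{4)}&x_1\partial_1+\frac\alpha2x_2\partial_2+(\alpha-1)x_3\partial_3&x_1\partial_2+2x_2\partial_3&s,\ \frac\alpha2s,\ (\alpha-1)s\\
\textbf{5)}&x_1\partial_1+2x_2\partial_2+3x_3\partial_3&\partial_1+x_1\partial_2+x_2\partial_3&s,\ 2s,\ 3s\\
\textbf{6)}&x_1\partial_1+\alpha x_2\partial_2+x_3\partial_3&x_2\partial_2-x_1\partial_3&s,\ s,\ \alpha s+t
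\end{array}
\]
}%
In each row a generic combination has rank $3$, at least two eigenvalues are nonzero when $s\ne0$, and $X_2$ has rank at least $2$. None of the surfaces is a quadric. Indeed, the symmetries of an ellipsoid or a hyperboloid have rank at most $2$, and those of an elliptic paraboloid have eigenvalues of the form $\lambda,\bar\lambda,\lambda+\bar\lambda$. Hence $X_1,X_2$ span the whole algebra $\fq$, and Proposition \ref{rank} applies.

\smallskip
\emph{They are inequivalent.} By Proposition \ref{unique}, it is enough to compare the surfaces. An affine equivalence matches their algebras $\fq$, and hence the eigenvalues, viewed as linear forms on $\fq$. This separates all the families except {\bf 4)} and {\bf 5)}. These two differ because $\fq$ has a common zero in {\bf 4)} and none in {\bf 5)}.

It remains to recover the parameters. In {\bf 1)}, the linear relation among the eigenvalues gives $(\alpha,\beta,-1)$ up to order and scale, and the inequalities single out one representative. In {\bf 2)}, the relation gives $\beta$ and $|\alpha|$. In {\bf 4)}, $X_2$ spans $\fq'$, and $\alpha-1$ is the ratio of the eigenvalues on its kernel and its cokernel. In {\bf 6)}, only the multiples of $X_1$ are diagonalizable, and their eigenvalues give $\alpha$. In {\bf 5)}, an equivalence sends $X_1$ to some $X_1+tX_2$. After composition with the flow of $X_2$ it fixes $X_1$, so it is linear and diagonal. As it preserves $\fq'=\RR X_2$, it equals $\operatorname{diag}(c,c^2,c^3)$ for some $c$, and such a map does not change $\alpha$.
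\end{proof}

\end{document}
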